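# Time-inconsistent control with controlled diffusion: global well-posedness, blow-up, and existence of equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Markov equilibria of time-inconsistent control problems for uniformly elliptic diffusions. Both drift and volatility are controlled, the horizon is arbitrary, and no smallness is assumed. When the Hamiltonian has a unique, Lipschitz minimiser, we prove that Yong's equilibrium HJB equation has a unique global classical solution in every dimension. The same holds for the extended HJB system of Björk, Khapko and Murgoci in dimension one. The equilibrium is then unique among measurable, randomised Feller strategies. In dimension two the extended system can blow up, and there may be no continuous equilibrium. Nevertheless, in every dimension and with no assumption on minimisers, some Markov strategy satisfies the equilibrium condition at almost every time and state.

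## 1. Introduction

An agent controls a diffusion $dX_s=b(s,X_s,u_s)\,ds+\sqrt{2a(s,X_s,u_s)}\,dW_s$ in $\mathbb R^d$. At time $t$ and state $x$ her cost is

$$
G\Big(t,x,\ \mathbb E_{t,x}\Big[\int_t^T g(t,x;s,X_s,u_s)\,ds+h(t,x;X_T)\Big]\Big),\tag{1}
$$

where $g$ and $h$ are vector valued. This includes the three standard sources of time inconsistency: dependence on the current time (as with non-exponential discounting), dependence on the current state, and nonlinear functions of expectations. One seeks a feedback strategy from which no self wishes to deviate [EL, EP].

Yong [Y] derived an *equilibrium HJB equation* for time-dependent preferences. He solved it for uncontrolled volatility and left the controlled case open. Björk, Khapko and Murgoci [BKM] derived an *extended HJB system* covering all three sources, and left existence and uniqueness open. Hamaguchi [H] studied open-loop consumption-investment equilibria and noted the absence of uniqueness results for closed-loop ones.

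The best previous results known to us are the following.

* **Uncontrolled volatility.** Global results are in [Y, WYY, HP, LP2]; see also [HYZ]. Wang, Yu, Zhang and Zhou [WYZZ] construct randomised equilibria for time-dependent preferences and leave controlled volatility open.
* **Controlled volatility.** Lei and Pun [LP1, LP2] prove short-time well-posedness, and global well-posedness conditional on an a priori estimate. The global problem is described as widely open in [WYZ].
* **Special models.** Some problems with controlled volatility can be solved through their particular structure, such as the complete-market Merton problem [EP, M].

We treat the global problem for uniformly elliptic diffusions. Theorem A solves Yong's equation in all dimensions and the extended system in dimension one. Theorem B shows that the extended system has no such theory in dimension two. Theorem C constructs equilibria, in an almost-everywhere sense, even after blow-up.

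Our starting point is the observation in [BKM] that an equilibrium is optimal for an ordinary control problem whose running cost depends on the equilibrium. We show that, in the settings of Theorem A, this cost has a Hölder bound *independent of the strategy*.

## 2. Setting and results

Let $Q=[0,T]\times\mathbb R^d$. Write $z=(t,x)$, $Z_s=(s,X_s)$ and $\mathrm d(z,z')=|x-x'|+|t-t'|^{1/2}$. The parabolic Hölder spaces are denoted $C^\beta$, with norms $\|\cdot\|_\beta$. The action set $U$ is a compact metric space. Functions on $U$ are extended to the probability measures $\mathcal P(U)$ by integration. Put
$$L^v=a(z,v):D^2+b(z,v)\cdot D .$$
The variable $\zeta=(\tau,y)\in\mathbb R^{1+d}$ labels the evaluating self. We assume throughout:

* **(A1)** $a$ and $b$ are bounded and Lipschitz on $Q\times U$, and $a$ is symmetric and uniformly positive definite.
* **(A2)** $g(\zeta;z,v)\in\mathbb R^N$ and each of its $\zeta$-derivatives are bounded and Lipschitz. The function $h(\zeta;x)\in\mathbb R^N$ is in $C_b^\infty$.
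* **(A3)** $G(z,m)$ is in $C_b^4$ on $Q\times\{|m|\le r\}$ for each $r$.

A **strategy** is a Borel map $u:Q\to\mathcal P(U)$ together with a Markov family $(\mathbb P_z)_{z\in Q}$ that solves the martingale problem for $L^u$ and is weakly continuous in $z$. Every Borel map admits such a Feller family [K1]. The family is unique if $a(z,u(z))$ is continuous [SV]. A strategy is *pure* if it takes values in $U$. Set
$$
\Theta(\zeta;z)=\mathbb E_z\Big[\int_t^T g(\zeta;Z_s,u(Z_s))\,ds+h(\zeta;X_T)\Big],
$$
$$
V(z)=G(z,\Theta(z;z)),\qquad q(z)=G_m(z,\Theta(z;z)).
$$
Using a progressive control $\beta$ on $[t,t+\varepsilon]$ and following $u$ afterwards costs
$$
J_\varepsilon(z;\beta)=G\Big(z,\ \mathbb E_z^\beta\Big[\int_t^{t+\varepsilon}g(z;Z_s,\beta_s)\,ds+\Theta(z;Z_{t+\varepsilon})\Big]\Big).
$$
The strategy is an **equilibrium** if, at every $z$ with $t<T$,
$$
\liminf_{\varepsilon\downarrow0}\frac{J_\varepsilon(z;v)-V(z)}{\varepsilon}\ge0\qquad\text{for all }v\in U.\tag{2}
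$$

The associated system is
$$
\begin{cases}
(\partial_t+L^{u(z)})\Theta(\zeta;z)+g(\zeta;z,u(z))=0,\qquad \Theta(\zeta;T,\cdot)=h(\zeta;\cdot),\\[2pt]
u(z)\in\operatorname*{argmin}_{v\in U}\ q(z)\cdot\big[L^v\Theta(\zeta;z)+g(\zeta;z,v)\big]_{\zeta=z}.
\end{cases}\tag{E}
$$
Rewritten in terms of $V$ by the chain rule, this is the extended HJB system. A *classical solution* consists of a continuous $u:Q\to U$ and bounded functions $\Theta(\zeta;\cdot)\in C^{1,2}(Q)$. By Itô's formula, every classical solution gives an equilibrium.

We use two further conditions.

* **(T)** $N=1$, $G(z,m)=m$, and $g,h$ do not depend on $y$. In this case (E) is Yong's equation.
* **(S)** Let $\mathcal Q$ be the closed convex hull of $\{G_m(z,m):z\in Q,\ |m|\le \sup|h|+T\sup|g|\}$. For $\omega=(q,p,M)\in\Omega:=\mathcal Q\times\mathbb R^d\times\mathbb S^d$, the Hamiltonian
$$H(z,\omega,v)=q\cdot g(z;z,v)+p\cdot b(z,v)+M:a(z,v)$$
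has a unique minimiser $\psi(z,\omega)\in U$. The map $\psi$ is Lipschitz on $Q\times\{|\omega|\le r\}$ for each $r$.

A regular minimiser is also assumed in [Y, LP2]. Condition (S) holds, for example, if $U$ is convex, $a,b$ are affine in $v$, $D_vg$ is Lipschitz, and $q\cdot g$ is uniformly strongly convex in $v$.

**Theorem A (global well-posedness).** *Suppose that (T) holds, or that $d=1$, or that $a$ does not depend on $v$. Let $T>0$ be arbitrary.*

1. *A possibly randomised equilibrium exists.*
2. *Under (S), system (E) has exactly one classical solution $(\Theta,u)$. For some $\gamma>0$, the map $u$ is $\gamma$-Hölder and $\sup_\zeta\|\Theta(\zeta;\cdot)\|_{2+\gamma}<\infty$. Every equilibrium equals $u$ almost everywhere and has the same laws $\mathbb P_z$.*

**Theorem B (blow-up).** *For every integer $n\ge4$ there is a problem satisfying (A1)–(A3) and (S) that has no continuous equilibrium, and hence no classical solution of (E). In this problem:*

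* *$d=2$, $U$ is an interval, $b=0$, and $a$ is a multiple of the identity, affine in $v$;*
* *$a,g,h$ are $C^\infty$ and the control cost is quadratic;*
* *$G(m)=m_0+\Gamma(m_1,m_2)$ with $\Gamma\in C^n$.*

*The classical solution exists for $t>t_*$, where $t_*\in(0,T)$, and $\sup_x|D\Theta(t,x)|\to\infty$ as $t\downarrow t_*$.*

**Theorem C (general existence).** *Under (A1)–(A3) alone, for all $d$ and $T$, there is a strategy satisfying (2) at Lebesgue-almost every $z\in Q$.*

By Krylov's estimate below, under any control and from any starting point the state spends zero time in the exceptional set of Theorem C. We do not know whether that set can be removed. Degenerate diffusions and recursive costs are not treated here. Section 5 gives an application to consumption and investment in an incomplete market.

## 3. Standard estimates

**(F1) Krylov's estimate** [K2, Ch. 2]. An Itô process with bounded drift and bounded, uniformly elliptic diffusion satisfies $\mathbb E\int_t^T|f(Z_s)|\,ds\le C\|f\|_{L^{d+1}}$. Itô's formula holds for such processes and functions in $W^{1,2}_{d+1,\rm loc}$. SDEs with Borel coefficients of this kind have weak solutions.

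A *potential* of a strategy is a function
$$w(z)=\mathbb E_z\Big[\int_t^Tf(Z_s)\,ds+\phi(X_T)\Big],\qquad K:=\sup|f|+\|\phi\|_{C_b^3}<\infty,$$
with $f$ Borel. Each $\partial_\zeta^j\Theta(\zeta;\cdot)$ is a potential, with $K$ bounded independently of $\zeta$ and of the strategy.

By (F1) and the continuity of $\mathbb P_z$, potentials are continuous. The process $w(Z_s)+\int_t^s f(Z_r)\,dr$ is a martingale. Hence, in the viscosity sense,
$$
\partial_tw+\mathcal M^+(D^2w)+\Lambda|Dw|\ge-K,\qquad \partial_tw+\mathcal M^-(D^2w)-\Lambda|Dw|\le K,\tag{3}
$$
where $\mathcal M^\pm$ are Pucci's operators and $\Lambda=\sup|b|$.

**(F2) Krylov–Safonov** [KS, W]. Solutions of (3) satisfy an interior $C^\alpha$ estimate in terms of $\sup|w|+K$. Potentials also satisfy $|w-\phi|\le CK(T-t)$, so $\|w\|_\alpha\le CK$ on $Q$. The constants $\alpha>0$ and $C$ do not depend on the strategy.

**(F3) Gradient estimates.** If $a(z,u(z))$ is uniformly continuous, potentials satisfy $\|w\|_{1+\alpha}\le CK$ for every $\alpha<1$. Here $C$ depends on $u$ only through that modulus of continuity. This follows from the $W^{1,2}_p$ theory [LSU] and (F1).

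If $d=1$, the same bound holds for some $\alpha>0$ and all strategies, with $C$ independent of $u$ [Kr]. Indeed, after mollifying the coefficients, $w_x$ solves the divergence-form equation $\partial_tw_x+(a\,\partial_xw_x+bw_x+f)_x=0$. The De Giorgi–Nash estimate, interpolation and the energy estimate give uniform bounds for $w$ in $C^{1+\alpha}\cap W^{1,2}_{2,\rm loc}$. By (F1), the limit is the potential.

**(F4) Evans–Krylov–Safonov** [K3, S, W]. There is $\gamma_0>0$, depending only on dimension and ellipticity, with the following property. Let $0<\gamma\le\gamma_0$, and let $a(\cdot,v)$, $b(\cdot,v)$, $k(\cdot,v)$ be bounded in $C^\gamma(Q)$ uniformly in $v$. For $\phi\in C^{2+\gamma}$, the Bellman equation
$$
\partial_t\bar V+\min_v\{L^v\bar V+k(\cdot,v)\}=0,\qquad \bar V(T,\cdot)=\phi,\tag{4}
$$
has a unique solution in $C^{2+\gamma}(Q)$, with norm controlled by these data. There is also an interior estimate, which uses only $\sup|\bar V|$ and the local norms of the coefficients.

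**(F5) The $W^{2,\epsilon}$ estimate** [W; D, Prop. 3.1]. Let $O$ be a bounded open cylinder. Let $w$ be a locally uniform limit of classical solutions of equations $\partial_tw+a:D^2w+b\cdot Dw=f$ in $O$, with fixed ellipticity and drift bounds and with $|f|\le K$. Let $\mathcal Nw(z)$ be the least $\kappa$ for which some $p$ with $|p|\le\kappa$ satisfies
$$|w(z')-w(z)-p\cdot(x'-x)|\le\kappa\,\mathrm d(z,z')^2\qquad(z'\in O,\ t'\ge t).$$
There is $\epsilon_0>0$ such that, for every compact $O'\subset O$,
$$
|\{z\in O':\mathcal Nw(z)>\kappa\}|\le C\big((\sup_O|w|+K)/\kappa\big)^{\epsilon_0}.
$$
The cited result has $b=0$. To include a drift, apply it to $\eta\,w(t,x)$ with an extra variable $\eta\in(1,2)$ and the uniformly parabolic operator $\partial_t+a:D_x^2+\eta\, b\cdot D_x\partial_\eta+C\partial_\eta^2$. For classical $w$ we have $|\partial_tw|+|Dw|+|D^2w|\le C\mathcal Nw$.

## 4. Classical solutions

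Call a strategy **regular** if (T) holds, or if $d=1$, or if $a(z,u(z))$ is uniformly continuous. In the settings of Theorem A every strategy is regular.

### 4.1 The equivalent control problem

Let $u$ be regular. Evaluate derivatives of $\Theta$ at $(z;z)$ and derivatives of $G$ at $(z,\Theta(z;z))$. Define
$$
R=G_t+q\cdot\Theta_\tau,\qquad A=G_x+q\cdot\Theta_y,\qquad \Xi=\Theta_x+\Theta_y,
$$
and the symmetric matrix $B$ by
$$
B[\xi,\xi]=G_{xx}[\xi,\xi]+2G_{xm}[\xi,\Xi\xi]+G_{mm}[\Xi\xi,\Xi\xi]+q\cdot(\Theta_{yy}+2\Theta_{xy})[\xi,\xi].
$$
Under (T) these definitions mean $q=1$, $R=\Theta_\tau$, $A=0$, $B=0$, so no $x$-derivative of $\Theta$ occurs. In general only first $x$-derivatives occur. By (F2) and (F3),
$$
\|(q,A,B,R)\|_\alpha\le C.\tag{5}
$$
*In the settings of Theorem A, $\alpha$ and $C$ are independent of $u$.* Put
$$k(z,v)=q(z)\cdot g(z;z,v)-R(z)-A(z)\cdot b(z,v)-B(z):a(z,v).$$

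**Lemma 1.** *For a regular strategy, uniformly in $z$ and in the progressive control $\beta$,*
$$
J_\varepsilon(z;\beta)=\mathbb E_z^\beta\Big[\int_t^{t+\varepsilon}k(Z_s,\beta_s)\,ds+V(Z_{t+\varepsilon})\Big]+O(\varepsilon^{1+\alpha/2}).\tag{6}
$$
*Moreover,*
$$
V(z)=\mathbb E_z\Big[\int_t^Tk(Z_s,u(Z_s))\,ds+V(Z_T)\Big].\tag{7}
$$

*Proof.* Let $z'=z+(s,\xi)$ and $r=\mathrm d(z,z')$. We claim that
$$
V(z')-V(z)=q(z)\cdot[\Theta(z;z')-\Theta(z;z)]+Rs+A\cdot\xi+\tfrac12B[\xi,\xi]+O(r^{2+\alpha}).\tag{8}
$$
Under (T), this follows from $V(z')-\Theta(z;z')=s\,\Theta_\tau(z;z')+O(s^2)$ and (F2). Otherwise, expand in $\zeta$ and then use (F3):
$$
\begin{aligned}
\Theta(z';z')-\Theta(z;z')&=\Theta_\tau s+\Theta_y\xi+(\Theta_{xy}+\tfrac12\Theta_{yy})[\xi,\xi]+O(r^{2+\alpha}),\\
\Theta(z';z')-\Theta(z;z)&=\Xi\xi+O(r^{1+\alpha}).
\end{aligned}
$$
Taylor's formula for $G$ gives (8).

Write $J_\varepsilon(z;\beta)=G(z,\Theta(z;z)+\Delta_\varepsilon)$, where
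$$
\Delta_\varepsilon=\mathbb E^\beta_z\Big[\int_t^{t+\varepsilon}g(z;Z_s,\beta_s)\,ds+\Theta(z;Z_{t+\varepsilon})\Big]-\Theta(z;z).\tag{9}
$$
Under (T), $J_\varepsilon-V=\Delta_\varepsilon$. Otherwise (F3) gives $\Delta_\varepsilon=O(\varepsilon^{(1+\alpha)/2})$. In both cases $J_\varepsilon-V=q\cdot\Delta_\varepsilon+O(\varepsilon^{1+\alpha})$.

Take expectations in (8) with $z'=Z_{t+\varepsilon}$. We have $\mathbb E\xi=\mathbb E\int b\,ds$ and $\mathbb E\,\xi\xi^\top=2\mathbb E\int a\,ds+O(\varepsilon^{3/2})$. By (5), replacing the frozen point $z$ by $Z_s$ inside the integrals costs $O(\varepsilon^{1+\alpha/2})$. This proves (6).

When $\beta$ is the strategy $u$ itself, the Markov property gives $J_\varepsilon=V$. Sum (6) over a partition of $[t,T]$ and let the mesh tend to zero to get (7). ∎

Fix $\gamma=\min(\alpha,\gamma_0)$. Let $\bar V$ solve (4) with this $k$ and with $\phi=V(T,\cdot)$, which does not depend on $u$. Set
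$$
\omega^u=(q,\ D\bar V-A,\ D^2\bar V-B)\in C^\gamma(Q;\Omega).
$$
Then
$$
L^v\bar V+k(z,v)=H(z,\omega^u(z),v)-R(z).\tag{10}
$$

**Proposition 2.** *A regular strategy is an equilibrium if and only if $V=\bar V$. Under (S), a regular equilibrium equals $\bar u=\psi(\cdot,\omega^u)$ almost everywhere and has the same laws, and $(\Theta,\bar u)$ is a classical solution of (E). Each $\partial_\zeta^j\Theta(\zeta;\cdot)$ is then bounded in $C^{2+\gamma}$, uniformly in $\zeta$.*

*Proof.* If $V=\bar V$, Itô's formula gives
$$
V(z)\le\mathbb E^\beta_z\Big[\int_t^{t+\varepsilon}k(Z_s,\beta_s)\,ds+V(Z_{t+\varepsilon})\Big].\tag{11}
$$
By (6), condition (2) holds, even for progressive deviations.

Conversely, let $u$ be an equilibrium. By (7) and Itô's formula, $V\ge\bar V$. Suppose that $\sup(V-\bar V)>0$. For small $\eta,\eta'>0$, the function
$$V-\bar V-\eta(T-t)-\eta'\sqrt{1+|x|^2}$$
has a positive maximum at some $z$ with $t<T$. Let $v$ attain the minimum in (4) at $z$. Maximality, Itô's formula and (6) give
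$$J_\varepsilon(z;v)-V(z)\le(-\eta+C\eta')\varepsilon+o(\varepsilon).$$
For $\eta'<\eta/C$ this contradicts (2). Hence $V=\bar V$.

Now assume (S). By (7), (10) and Itô's formula,
$$\mathbb E_z\int_t^T\big[H(\cdot,\omega^u,u)-\min_vH(\cdot,\omega^u,v)\big](Z_s)\,ds=0 .$$
So $u(Z_s)=\delta_{\bar u(Z_s)}$ for $ds\otimes d\mathbb P_z$-almost every point. Thus $\mathbb P_z$ solves the martingale problem for the Hölder feedback $\bar u$. That problem is well posed and has strictly positive transition densities, so $u=\bar u$ almost everywhere.

Linear Schauder theory gives the stated bounds and the first line of (E). Comparing Taylor coefficients in (8) gives $\omega^u=(q,\ q\cdot\Theta_x,\ q\cdot\Theta_{xx})$, which yields the second line. ∎

### 4.2 Uniqueness

**Proposition 3.** *Under (S), in any dimension, any two regular equilibria agree almost everywhere and have the same laws.*

*Proof.* By Proposition 2 we may take both to be classical solutions, with $u_i=\psi(\cdot,\omega_i)$ and a common exponent $\gamma$. Suppose that $\Theta_1=\Theta_2$ for $t\ge t_1$; this holds for $t_1=T$. Work on the slab $t_1-\delta\le t\le t_1$, and let $e$ be the supremum of $\operatorname{dist}(u_1,u_2)$ there. Constants below do not depend on $t_1$ or $\delta$.

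For $|j|\le3$, the function $w=\partial^j_\zeta(\Theta_1-\Theta_2)(\zeta;\cdot)$ vanishes at $t_1$ and satisfies $|(\partial_t+L^{u_1})w|\le Ce$. Hence $\sup|w|\le C\delta e$. By (F3), $\|w\|_{1+\gamma'}\le Ce$ for some $\gamma'>\gamma$. Extend $w$ by zero beyond $t_1$ and interpolate. This gives $\|w\|_{1+\gamma}\le C\delta^\vartheta e$ for some $\vartheta>0$. Since $G\in C^4$,
$$
\|(q_1,A_1,B_1,R_1)-(q_2,A_2,B_2,R_2)\|_\gamma\le C\delta^\vartheta e.\tag{12}
$$

Write $H=\langle\mathbf c(z,v),\omega\rangle$ with $\mathbf c=(g(z;z,v),b,a)$. By (S), the function $\min_vH$ has $\omega$-gradient $\mathbf c(z,\psi(z,\omega))$. Subtracting the two Bellman equations gives
$$
\partial_t(V_1-V_2)+\langle\bar{\mathbf c},\omega_1-\omega_2\rangle=R_1-R_2,\qquad
\bar{\mathbf c}=\int_0^1\mathbf c\big(z,\psi(z,s\omega_1+(1-s)\omega_2)\big)\,ds .
$$
This is a linear, uniformly parabolic equation for $V_1-V_2$, with $C^\gamma$ coefficients and zero terminal value. Its source is bounded by (12). Schauder's estimate gives $\|V_1-V_2\|_{2+\gamma}\le C\delta^\vartheta e$.

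Therefore $e\le C\sup|\omega_1-\omega_2|\le C\delta^\vartheta e$. For a fixed small $\delta$ we get $e=0$, and so $\Theta_1=\Theta_2$ on the slab. Finitely many slabs cover $[0,T]$. ∎

### 4.3 Proof of Theorem A(2)

By (5) and (F4), there is $C_0$ with $\|\omega^u\|_\gamma\le C_0$ for *every* strategy $u$. The set
$$\mathcal K=\{\omega\in C^\gamma(Q;\Omega):\|\omega\|_\gamma\le C_0\}$$
is convex, and compact for locally uniform convergence. Define $\mathcal T:\mathcal K\to\mathcal K$ by $\mathcal T\omega=\omega^u$, where $u=\psi(\cdot,\omega)$.

The map $\mathcal T$ is continuous. Indeed, if $\omega_n\to\omega$, then the feedbacks converge locally uniformly and have bounded Hölder norms. By Schauder's estimates and uniqueness for the linear equation, $\partial_\zeta^j\Theta_n\to\partial_\zeta^j\Theta$ in $C^{1,2}_{\rm loc}$, locally uniformly in $\zeta$. So $(q_n,A_n,B_n,R_n)$ converges. By the estimate and uniqueness in (F4), $\bar V_n\to\bar V$ in $C^{1,2}_{\rm loc}$.

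The Schauder–Tychonoff theorem gives a fixed point. By (10), its feedback attains the minimum in (4) everywhere. Itô's formula and (7) give $\bar V=V$. Propositions 2 and 3 now give all the assertions. ∎

## 5. Existence without (S)

The next lemma combines Krylov's construction of Markov families with Motoo's argument for differentiating additive functionals.

**Lemma 4.** *Every sequence of strategies $u^n$ has a subsequence converging to a strategy $u$ in the following sense. For $t'\le T$, bounded uniformly continuous $f$, and $\phi\in C_b^3$,*
$$
\mathbb E^n_z\Big[\int_t^{t'}f(Z_s,u^n(Z_s))\,ds+\phi(X_{t'})\Big]\to\mathbb E_z\Big[\int_t^{t'}f(Z_s,u(Z_s))\,ds+\phi(X_{t'})\Big]
$$
*locally uniformly in $z\in[0,t']\times\mathbb R^d$.*

*Proof.* For $\phi\in C_c^\infty$, the functions $(z,t')\mapsto\mathbb E^n_z\phi(X_{t'})$ are equicontinuous, by (F2) and Itô's formula. The laws $\mathbb P^n_z$ are tight, locally uniformly in $z$. Along a subsequence, the transition kernels therefore converge locally uniformly, and their limits satisfy the Chapman–Kolmogorov equations. Thus $\mathbb P^n_{z_n}\to\mathbb P_z$ whenever $z_n\to z$, for a weakly continuous Markov family $(\mathbb P_z)$.

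By (F2) we may also assume that, for every $\varphi\in C(U)$, the potentials $\mathbb E^n_z\int_t^T\varphi(u^n(Z_s))\,ds$ converge locally uniformly to a function $w_\varphi$. For $t+\eta\le T$, the probability measures
$$\nu^n_\eta(z)=\eta^{-1}\mathbb E^n_z\int_t^{t+\eta}u^n(Z_s)\,ds$$
then converge locally uniformly to measures $\nu_\eta(z)$, with
$$\varphi(\nu_\eta(z))=\eta^{-1}\big(w_\varphi(z)-\mathbb E_zw_\varphi(Z_{t+\eta})\big).$$

The right side is bounded by $\sup|\varphi|$. By the Doob–Meyer theorem, $w_\varphi(Z_s)+\int_t^s\beta_r\,dr$ is a $\mathbb P_z$-martingale for some bounded adapted $\beta$. Hence
$$\varphi(\nu_{1/l}(Z_s))=\mathbb E_z\Big[l\int_s^{s+1/l}\beta_r\,dr\,\Big|\,\mathcal F_s\Big]$$
converges $ds\otimes d\mathbb P_z$-almost everywhere as $l\to\infty$. Define $u(z)=\lim_l\nu_{1/l}(z)$ where the limit exists, and give $u$ a fixed value elsewhere. Using countably many $\varphi$, we see that $\nu_{1/l}(Z_s)\to u(Z_s)$ almost everywhere, under every $\mathbb P_z$.

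The Markov property and the uniform continuity of $f$ give
$$
\mathbb E^n_z\int_t^{t'}f(Z_s,u^n(Z_s))\,ds=\mathbb E^n_z\int_t^{t'-\eta}f(Z_s,\nu^n_\eta(Z_s))\,ds+o(1)
$$
as $\eta\to0$, uniformly in $n$. Let $n\to\infty$ and then $\eta=1/l\to0$. This gives the stated convergence, which is locally uniform by (F2). Taking $f=L^v\phi$ gives Dynkin's formula for $L^u$. Together with the Markov property, this shows that $\mathbb P_z$ solves the martingale problem. ∎

Fix a dense sequence $(v_j)$ in $U$. Let $\Pi_n\subset\mathbb R^n$ be the simplex of probability weights on $v_1,\dots,v_n$.

**Proof of Theorem A(1).** Use the action set $\Pi_n$, and add $n^{-1}\mathbb E\int|\pi_s|^2ds$ to the cost. Under (T) this term is added to $g$. Otherwise it is a new component of $\Theta$, on which $G$ depends additively.

The new Hamiltonian is a linear function of $\pi$ plus $|\pi|^2/n$, so (S) holds. Let $u^n$ be the equilibrium. View it as a strategy in the original problem, with associated functions $V^n$ and $k^n$. These satisfy (11) for $\beta\equiv v_j$, $j\le n$, up to an error $O(1/n)$.

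Let $u$ be a limit from Lemma 4. Then $\partial_\zeta^j\Theta^n\to\partial^j_\zeta\Theta$ locally uniformly. If (T) does not hold, the $x$-gradients also converge, by (F3). Thus $V^n\to V$ and $k^n\to k$, boundedly and locally uniformly. So (11) holds for each $v_j$, and by continuity for each $v\in U$. By (6), $u$ is an equilibrium. ∎

**Corollary 5.** *Under (T), Theorem A(1) remains true if the bounds and local Lipschitz constants in (A2) grow like $Ce^{C|x|}$.*

*Proof.* Cut off $g$ and $h$ outside $\{|x|\le n\}$. Take equilibria $u^n$ of these problems, which satisfy (11), and a limit $u$ from Lemma 4. Exponential moments of $X-x$ are bounded uniformly over controls. So $\Theta^n$ and $\Theta^n_\tau$ converge locally uniformly and are bounded by $Ce^{C|x|}$, and (11) passes to the limit. Finally,
$$\Theta(t;Z_{t+\varepsilon})=V(Z_{t+\varepsilon})-\int_t^{t+\varepsilon}\Theta_\tau(\tau;Z_{t+\varepsilon})\,d\tau .$$
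By dominated convergence, (6) holds for constant controls with error $o(\varepsilon)$. This gives (2). ∎

**Consumption and investment.** Let $Y$ be a uniformly elliptic factor with bounded Lipschitz coefficients, driven by $W$. Let the interest rate $r(Y)$ and the price of risk $\theta(Y)$ be bounded and Lipschitz. Let log-wealth follow
$$dX=\big(r+\pi\cdot\theta-c-\tfrac12|\pi|^2-\tfrac12\kappa^2\big)dt+\pi\cdot dW+\kappa\,dW^0,$$
where $\kappa>0$ and $W^0$ is an independent, unhedgeable Brownian motion. Constrain $(c,\pi)$ to a compact set on which $c>0$.

Let $\lambda_1,\lambda_2$ be smooth discount functions. Let $U_1,U_2$ be smooth utilities on $(0,\infty)$ whose derivatives have at most power growth at $0$ and $\infty$. By Corollary 5, the reward
$$\mathbb E_t\Big[\int_t^T\lambda_1(t,s)U_1(c_se^{X_s})\,ds+\lambda_2(t,T)U_2(e^{X_T})\Big]$$
has a closed-loop equilibrium, possibly randomised, on every horizon.

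## 6. Proof of Theorem B

We translate time so that the horizon is $[-1,1]$ and $t_*=0$. The idea is to find a self-similar diffusion coefficient with two solutions of very small homogeneity. These serve as coordinates, in which $G$ can be chosen to make that coefficient the equilibrium.

For $x\in\mathbb R^2$ and $t>0$, put $\varrho=|x|^2/4$ and $s=\varrho/t$. For a positive function $\rho(s)$,
$$
(\partial_t+\rho\Delta)\big(t^\lambda\phi(s)\big)=t^{\lambda-1}(\mathcal A+\lambda)\phi,\qquad
\mathcal A\phi=\rho\,(s\phi')'-s\phi'=\mu^{-1}(p\phi')',
$$
where $p(s)=s\exp(-\int_0^s1/\rho)$ and $\mu=p/(s\rho)$.

**Step 1: two small eigenvalues.** Fix $\ell>30n$. Put $\rho_-=\ell/2$, $\rho_+=2\ell e^{3\ell}$ and $U=[\rho_-,\rho_+]$. Choose a smooth $\rho:[0,\infty)\to U$ that equals $\rho_-$ near $0$, equals $\ell s$ on $[1,e^{3\ell}]$, and equals $\rho_+$ for large $s$.

Realise $-\mathcal A$ in $L^2(\mu\,ds)$ through the form $\int p\,\phi'^2$. Near each endpoint it is a rescaled Laguerre operator. By Sturm–Liouville theory [We], its spectrum consists of simple eigenvalues $0=\lambda_0<\lambda_1<\cdots$, and the eigenfunction $\phi_j$ has exactly $j$ zeros.

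Near $0$, $\phi_j$ is a nonzero multiple of Kummer's function $\mathsf M(-\lambda_j,1,s/\rho_-)$. For large $s$ it is a nonzero multiple of Tricomi's function $\mathsf U(-\lambda_j,1,s/\rho_+)$. So $\phi_j$ is smooth at $0$, and we normalise $\phi_j(0)=1$. Also $s^{-\lambda_j}\phi_j$ is a smooth function of $1/s$ up to $s=\infty$, with nonzero value there.

For $\phi$ supported in $[1,e^{3\ell}]$, the Rayleigh quotient in the variable $\eta=\log s$ is
$$\ell\int e^{-\eta/\ell}\phi_\eta^2\,d\eta\Big/\int e^{-\eta/\ell}\phi^2\,d\eta .$$
Use the three test functions $\sin(\pi\eta/\ell)\mathbf 1_{[i\ell,(i+1)\ell]}$, $i=0,1,2$. The min–max principle gives
$$\lambda_2\le e\pi^2/\ell<1/n .$$

We may assume that $1$ is not an eigenvalue. Suppose it is, with normalised eigenfunction $\phi$. Replace $\rho$ by $\rho+\theta\chi$, where $\chi\in C_c^\infty(1,e^{3\ell})$. This perturbation is relatively bounded, and the eigenvalue has $\theta$-derivative $-\int\chi\,\phi\,(s\phi')'\mu\,ds$ at $\theta=0$ [Ka, Ch. VII]. The derivative is nonzero for some $\chi$. Otherwise $(s\phi')'=0$ and $\phi=s\phi'$ on an interval, which forces $\phi=0$. A small $\theta\neq0$ therefore removes the eigenvalue $1$ and keeps $\lambda_2<1/n$.

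Put $c(v)=\frac12(v-\rho_+)^2$, and let $\phi_*=-(\mathcal A+1)^{-1}c(\rho)$. Near each endpoint $\rho$ is constant, and the admissible homogeneous solutions are the multiples of $s-\rho$. So $\phi_*$ is affine near $0$ and near $\infty$. Define
$$m_0=t\phi_*(s),\qquad m_j=t^{\lambda_j}\phi_j(s)\quad(j=1,2).$$
These functions are smooth on $\{t\ge0\}\setminus\{(0,0)\}$, and
$$
(\partial_t+\rho\Delta)m_0+c(\rho)=0,\qquad(\partial_t+\rho\Delta)m_j=0\quad(j=1,2).\tag{13}
$$

**Step 2: $(m_1,m_2)$ are coordinates.** Let $\Phi(t,\varrho)=(m_1,m_2)$ and $F_j=p\phi_j'$. For $t,\varrho>0$ the Jacobian of $\Phi$ is $t^{\lambda_1+\lambda_2-2}\mathcal W/p$, where
$$\mathcal W=\lambda_1\phi_1F_2-\lambda_2\phi_2F_1,\qquad \mathcal W'=(\lambda_1-\lambda_2)F_1F_2/p .$$
The functions $F_1,F_2,\mathcal W$ vanish at $0$ and at $\infty$. The derivative $F_j'=-\lambda_j\mu\phi_j$ has $j$ zeros, so by Rolle's theorem $F_j$ has at most $j-1$ interior zeros. Then $\mathcal W'$ has at most one zero, and $\mathcal W$ has no interior zero.

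At $t=0$ we have $m_j=c_j\varrho^{\lambda_j}$ with $c_j\ne0$. By (13), $\partial_tm_j=-\rho_+c_j\lambda_j^2\varrho^{\lambda_j-1}$ there. The Jacobian at $t=0$ is therefore
$$\rho_+c_1c_2\lambda_1\lambda_2(\lambda_2-\lambda_1)\varrho^{\lambda_1+\lambda_2-2}\neq0 .$$
Also $\Phi$ vanishes only at the origin, because a common zero of $\phi_1$ and $\phi_2$ would be a zero of $\mathcal W$.

The map $\Phi$ intertwines dilation by $\kappa>0$ with the weighted dilation $(m_1,m_2)\mapsto(\kappa^{\lambda_1}m_1,\kappa^{\lambda_2}m_2)$. It thus induces a map from $s\in[0,\infty]$ to the circle of weighted rays in $\mathbb R^2\setminus\{0\}$. This map is an immersion on $(0,\infty]$, so it is strictly monotone. It makes less than a full turn, because $m_1$ vanishes only once on $[0,\infty]$. Hence it is injective, with image a proper closed arc.

**Step 3: choice of $G$.** Put
$$\sigma_*=\rho\,[(s\phi_*')'+\rho-\rho_+],\qquad \varphi_0=-\kappa_0\phi_1^{1/\lambda_1}\ \text{ near }s=0,$$
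where $\kappa_0>-\sigma_*(0)$. On some interval $[0,s_0]$ we have $\rho=\rho_-$, $\phi_1>0$ and $\varphi_0-s\varphi_0'<\sigma_*$. Choose a smooth $\sigma\le\sigma_*$ that equals $\varphi_0-s\varphi_0'$ near $0$ and equals $\sigma_*$ on $[s_0,\infty)$. Let $\varphi$ solve $\varphi-s\varphi'=\sigma$, with $\varphi=\varphi_0$ near $0$.

Set $f=t\varphi(s)$, so that $\partial_tf=\sigma$. For large $s$, $\sigma$ is constant, so $f$ is linear in $(t,\varrho)$. For small $s$, $f=-\kappa_0m_1^{1/\lambda_1}$. By Step 2, $\Gamma=f\circ\Phi^{-1}$ is therefore smooth up to both bounding rays of its sector.

Extend $\Gamma$ smoothly from the arc to the whole circle, keeping the identity
$$\Gamma(\kappa^{\lambda_1}m_1,\kappa^{\lambda_2}m_2)=\kappa\,\Gamma(m_1,m_2).$$
Each derivative of order at most $n$ is weighted homogeneous of degree at least $1-n\lambda_2>0$. So $\Gamma\in C^n(\mathbb R^2)$, with $\Gamma(0)=0$.

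Let $G=m_0+\Gamma(m_1,m_2)$. By (13) and the chain rule,
$$
\Upsilon:=G_m(m)\cdot\Delta m=\Delta m_0-\frac{\partial_tf}{\rho}=\rho_+-\rho+\frac{\sigma_*-\sigma}{\rho}.
$$
The last term is nonnegative and vanishes unless $\rho=\rho_-$. Therefore
$$
\operatorname{proj}_U(\rho_+-\Upsilon)=\rho,\qquad\text{and }\Upsilon=0\text{ wherever }\rho=\rho_+.\tag{14}
$$

**Step 4: bounded data.** Choose $r_0$ so that $\rho=\rho_+$ for $s\ge r_0^2/4$. Take smooth cutoffs $\chi_1,\chi_2:\mathbb R^2\to[0,1]$ with compact support. Require that $\chi_1=1$ on $B_{r_0}$, $\operatorname{supp}\chi_1\subset B_{r_0+1}$, and $\chi_2=1$ on $B_{r_0+2}$. With $m=(m_0,m_1,m_2)$, define
$$
a=(\chi_1v+(1-\chi_1)\rho_+)I,\qquad h=\chi_2\,m(1,\cdot),\qquad g=(c(v),0,0)+g^0(t,x).
$$
Here $g^0=-(\partial_t+\rho_+\Delta)(\chi_2m)$ for $|x|\ge r_0$, and $g^0=0$ otherwise. By (13), $g^0$ vanishes on $B_{r_0+2}$. So it is smooth and compactly supported on $[0,1]\times\mathbb R^2$, and we extend it with these properties to $t\in[-1,1]$.

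Conditions (A1)–(A3) hold. Since $G_{m_0}=1$, condition (S) holds with
$$\psi=\operatorname{proj}_U(\rho_+-\chi_1\operatorname{tr}M).$$
By (13) and (14), the pair
$$\Theta=\chi_2m,\qquad u^*=\rho(|x|^2/4t)$$
is a classical solution of (E) on $[t_1,1]\times\mathbb R^2$ for every $t_1>0$. It satisfies $\sup_x|D\Theta(t,x)|\ge C^{-1}t^{\lambda_1-1/2}$, which tends to infinity as $t\downarrow0$.

Suppose that $u$ is a continuous equilibrium on $[-1,1]\times\mathbb R^2$. Since $a$ is constant outside a compact set, $u$ is regular. By Proposition 3 and continuity, $u=u^*$ for $t>0$. But $u^*$ takes both values $\rho_-$ and $\rho_+$ in every neighbourhood of $(0,0)$. This is a contradiction. ∎

Adding independent Brownian coordinates gives, for every $d>2$, a problem with no uniformly continuous equilibrium.

## 7. Proof of Theorem C

By Theorem B, gradient bounds are not available. We first solve a game between finitely many selves. We then pass to the limit, controlling second derivatives only in measure.

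**Step 1: a finite game.** Fix $n$. Divide $K_n=[0,T]\times[-n,n]^d$ into finitely many open boxes $O_i$ of diameter at most $1/n$, with centres $z_i$. Choose $\chi_i\in C_c^\infty(O_i;[0,1])$ with $|K_n\setminus\bigcup_i\{\chi_i=1\}|\le1/(2n)$. Fix $\gamma=\gamma_0$ and a parameter $\delta\in(0,1]$.

A *profile* is a family of $C^\gamma$ maps $\pi_i:\operatorname{supp}\chi_i\to\Pi_n$. It defines the strategy
$$u^\pi=\sum_i\chi_i\pi_i+\Big(1-\sum_i\chi_i\Big)\delta_{v_1}$$
and the vectors $q_i=q(z_i)$ of that strategy.

Player $i$ solves an ordinary control problem. Her action $\beta\in\Pi_n$ produces the measure $\nu=u^\pi+\chi_i(\beta-\pi_i)$. Her running cost is $q_i\cdot g(z_i;z,\nu)+\delta\chi_i|\beta|^2$, and her terminal cost is $q_i\cdot h(z_i;\cdot)$. By (F4), her value $w_i$ is in $C^{2+\gamma}(Q)$. An optimal feedback is
$$
\tilde\pi_i(z)=\operatorname*{argmin}_{\beta\in\Pi_n}\big\{L^\beta w_i(z)+q_i\cdot g(z_i;z,\beta)+\delta|\beta|^2\big\}.
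$$

Inside $O_i$, her Bellman equation depends on $\pi$ only through the bounded vector $q_i$. Also $\sup|w_i|$ is bounded independently of $\pi$. The *interior* estimate in (F4) therefore gives $\|\tilde\pi_i\|_\gamma\le C_0$ on $\operatorname{supp}\chi_i$, with $C_0$ independent of $\pi$.

So $\pi\mapsto\tilde\pi$ maps the compact convex set of profiles with this bound into itself. It is continuous for uniform convergence, by the argument of Section 4.3. Schauder's theorem gives a fixed point. Call its strategy $u^n$, with associated functions $\Theta^n$ and $q^n$.

At the fixed point, $w_i=q_i\cdot\Theta^n(z_i;\cdot)+\delta y_i$, where $y_i$ is the potential of $\chi_i|\pi_i|^2$. Test the Bellman equation with the action $v_j$, $j\le n$. On $\{\chi_i=1\}$ this gives
$$
q_i\cdot\big[(\partial_t+L^{v_j})\Theta^n(z_i;z)+g(z_i;z,v_j)\big]\ge-C\delta\,(1+\mathcal Ny_i(z)).
$$
The bound (F5) for $y_i$ does not depend on $\delta$. Choosing $\delta$ small, we obtain a set $\mathcal B_n\subset K_n$ with $|\mathcal B_n|\le1/n$ and the following property. Every $z\in K_n\setminus\mathcal B_n$ lies in some $O_i$, and
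$$
q^n(z_i)\cdot\big[(\partial_t+L^{v_j})\Theta^n(z_i;z)+g(z_i;z,v_j)\big]\ge-1/n\qquad(j\le n).\tag{15}
$$
Let $u$ be a limit of $(u^n)$ from Lemma 4. From now on $n$ runs through the corresponding subsequence.

**Step 2: good points.** Fix a bounded cylinder $O=(0,T)\times B_{r_0}$. Multiply $g$ and $h$ by a cutoff in $\zeta$ and expand in a real Fourier series. For $\zeta$ within distance $1$ of $O$ this gives
$$g(\zeta;\cdot)=\sum_{l\ge1}e_l(\zeta)g_l,\qquad h(\zeta;\cdot)=\sum_{l\ge1}e_l(\zeta)h_l .$$
Here $|e_l|\le1$, $\operatorname{Lip}e_l\le Cl$, and $\sup|g_l|+\|h_l\|_{C^3_b}\le c_l^3$, for a positive sequence $c_l$ that decays faster than any power of $l$.

Let $\theta_l^n$ and $\theta_l$ be the potentials of $(g_l,h_l)$ under $u^n$ and $u$. Then $\Theta=\sum e_l\theta_l$, and similarly for $\Theta^n$. Each $\theta_l$ is the locally uniform limit of the classical solutions $\theta_l^n$.

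By (F5), on each compact subset of $O$ the set $\{\mathcal N\theta_l>c_l^2\}$ has measure at most $Cc_l^{\epsilon_0}$, and $\mathcal N\theta_l$ is finite almost everywhere. By the Borel–Cantelli lemma, almost every $z_0\in O$ satisfies
$$
\mathcal N\theta_l(z_0)\le C(z_0)\,c_l^2\qquad\text{for all }l.\tag{16}
$$

Fix such a $z_0$, an action $v$, and a sequence $\varepsilon=r^2\to0$. It suffices to show that the quotient in (2) has a nonnegative limit along a subsequence. Put
$$q_0=q(z_0),\quad w=q_0\cdot\Theta(z_0;\cdot),\quad w^n=q_0\cdot\Theta^n(z_0;\cdot),\quad f=q_0\cdot g(z_0;\cdot).$$
By (16) and boundedness, for $t\ge t_0$ the function $\Theta(z_0;z)$ is an affine function of $x$ plus $O(\mathrm d(z,z_0)^2)$. So the quantity (9), with $z=z_0$ and $\beta\equiv v$, is $O(\varepsilon)$. Hence
$$
J_\varepsilon(z_0;v)-V(z_0)=\mathbb E^v_{z_0}\Big[\int_{t_0}^{t_0+\varepsilon}f(Z_s,v)\,ds+w(Z_{t_0+\varepsilon})\Big]-w(z_0)+O(\varepsilon^2).\tag{17}
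$$

**Step 3: freezing the preferences.** Choose $n=n(r)$ so large that
$$1/n\le r^{d+3},\qquad \sup_O|\theta^n_l-\theta_l|\le c_l^2r^3\quad\text{for all }l.$$
This is possible because the second inequality is automatic for large $l$.

Let $S_r(t,x)=(t_0+r^2t,\ x_0+rx)$. Subtract from $\theta_l^n$ the affine function tangent to $\theta_l$ at $z_0$, compose with $S_r$, and divide by $r^2$. Fix a bounded cylinder in $\{t>0\}$ and take $r$ small. By (16), the resulting function is bounded there by $Cc_l^2$, and it solves an equation as in (F5) with $K=Cc_l^2$.

Apply (F5) at level $\kappa c_l$ and sum over $l$. For $\kappa\ge1$, the function
$$\Sigma_r=\sum_l l\,\big(|\partial_t\theta_l^n|+|D\theta_l^n|+|D^2\theta_l^n|\big)\circ S_r$$
then satisfies $|\{\Sigma_r>C\kappa\}|\le C\kappa^{-\epsilon_0}$ on each compact subset of $\{t>0\}$, uniformly for small $r$.

On the image under $S_r$ of such a compact set, the centres $z_i$ in (15) tend uniformly to $z_0$, and $q^n(z_i)\to q_0$. Choose $j\le n$ with $v_j\to v$. In (15), replace $(q^n(z_i),z_i,v_j)$ by $(q_0,z_0,v)$. This changes the left side by at most $o(1)(1+\Sigma_r)$. Also $|S_r^{-1}\mathcal B_n|\le r$.

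For fixed $\eta>0$, define
$$\mathcal D_r=\{z:(\partial_t+L^v)w^n(z)+f(z,v)<-\eta\}.$$
We have shown that the measure of $S_r^{-1}\mathcal D_r$ tends to zero on compact subsets of $\{t>0\}$, and hence on bounded subsets.

**Step 4: the deviation.** Let $\tilde u$ equal $u^n$ on $\mathcal D_r$ and $v$ elsewhere. Since $(\partial_t+L^{u^n})w^n+f(\cdot,u^n)=0$, we have
$$(\partial_t+L^{\tilde u})w^n+f(\cdot,\tilde u)\ge-\eta\qquad\text{everywhere}.$$
Let $\tilde Z$ be a weak solution started at $z_0$ under $\tilde u$. We have $|w^n-w|\le Cr^3$ on $O$, and $\tilde Z$ leaves $O$ before $t_0+\varepsilon$ with probability $O(r^4)$. Itô's formula gives
$$
\frac1\varepsilon\,\mathbb E\Big[\int_{t_0}^{t_0+\varepsilon}f(\tilde Z_s,\tilde u(\tilde Z_s))\,ds+w(\tilde Z_{t_0+\varepsilon})-w(z_0)\Big]\ge-\eta-Cr.\tag{18}
$$

Apply (F1) and tightness to the rescaled process $S_r^{-1}\tilde Z$. By Step 3, the expected fraction of $[t_0,t_0+\varepsilon]$ spent in $\mathcal D_r$ tends to zero. Consequently:

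* the averaged running cost in (18) tends to $f(z_0,v)$;
* $\varepsilon^{-1}\mathbb E[\tilde X_{t_0+\varepsilon}-x_0]\to b(z_0,v)$;
* $r^{-1}(\tilde X_{t_0+\varepsilon}-x_0)$ has bounded fourth moments and converges in law to $\xi\sim N(0,2a(z_0,v))$.

Write $w\circ S_r=w(z_0)+r\,p\cdot x+r^2\hat w_r$, where $p=Dw(z_0)$. By (16), $|\hat w_r(t,x)|\le C(t+|x|^2)$ for $t\ge0$. By (F2), the functions $\hat w_r$ are locally equicontinuous in $\{t>0\}$. Along a subsequence independent of $\eta$, $\hat w_r(1,\cdot)$ converges locally uniformly to some $\hat w$. The left side of (18) then tends to
$$I=f(z_0,v)+p\cdot b(z_0,v)+\mathbb E\,\hat w(\xi).$$
Since $\eta$ is arbitrary, $I\ge0$.

The three listed limits also hold for the constant control $v$. By (17), the quotient in (2) tends to the same number $I$ along this subsequence. So (2) holds at $z_0$. Exhausting $Q$ by countably many cylinders $O$ completes the proof. ∎
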